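\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\AG}{\operatorname{AG}}
\newcommand{\PG}{\operatorname{PG}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ord}{\operatorname{ord}}

\title{Extremal Peisert-type graphs from one differential identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Erd\H{o}s-Ko-Rado theorem, Peisert-type graph, maximum clique, direction, R\'edei polynomial}
\subjclass[2020]{05C25, 51E15, 11T06}

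\begin{document}

\begin{abstract}
Goryainov and Yip found the least valency of a Peisert-type graph of order $q^2$ that has a non-canonical maximum clique. Their proof rests on the direction theorems of R\'edei and Megyesi, of Lov\'asz and Schrijver, and of Blokhuis, Ball, Brouwer, Storme and Sz\H{o}nyi as completed by Ball. We give a short proof that assumes none of these. It consists of one differential identity for the R\'edei polynomial, followed by comparisons of degrees and coefficients, and it works alike in every characteristic. We also recover the classification of the extremal graphs when $q$ is a square or a cube.
\end{abstract}

\maketitle

\section{Introduction}

In what follows, $q=p^n\geq 3$ is a power of a prime $p$, and $\F_q$ is the field of order $q$. We study the following graphs.

\begin{definition}
Let $m\le q$, and let $S$ be a union of $m$ cosets of $\F_q^*$ in $\F_{q^2}^*$. The graph on $\F_{q^2}$ in which $u$ and $v$ are adjacent when $u-v\in S$ is a \emph{Peisert-type graph of type $(m,q)$}.
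\end{definition}

The translates of the sets $z\F_q$ with $z\in S$ are maximum cliques, called \emph{canonical}. Any other maximum clique is \emph{non-canonical}, and a graph with no such clique has the \emph{strict-EKR property}. A graph of type $(m,q)$ is \emph{extremal} if it lacks this property while every graph of type $(m-1,q)$ has it.

The first theorem in this subject is due to Blokhuis~\cite{B84}, who established the property for Paley graphs of square order. General Peisert-type graphs were investigated in \cite{AGLY22,AY22,Y24}. Our main purpose is to give a short, self-contained proof of the following result.

\begin{theorem}[Goryainov and Yip {\cite[Theorem 1.3]{GY}}]\label{thm:main}
Let $\Gamma$ be an extremal Peisert-type graph of order $q^2$.
\begin{itemize}
\item For $n=1$, the type of $\Gamma$ is $(\frac{p+3}{2},p)$, and $p$ determines $\Gamma$ up to isomorphism.
\item For $n>1$, the type of $\Gamma$ is $(p^{n-k}+1,q)$, with $k$ the largest proper divisor of $n$.
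\end{itemize}
\end{theorem}

In \cite{GY} this is deduced from results on the number $N$ of directions determined by $q$ non-collinear points of $\AG(2,q)$, and the difficulty lies in those results. For $q=p$, R\'edei and Megyesi~\cite{R73} proved $N\ge\frac{p+3}{2}$, and Lov\'asz and Schrijver~\cite{LS} settled the case of equality; other proofs appear in \cite{So,Sz2} and, for large primes, in \cite{KMNS}. For general $q$, if $N\le q/2+1$, then the set is a translate of a subspace over a proper subfield $\F_s$, and $N\ge q/s+1$. This is due to Blokhuis, Ball, Brouwer, Storme and Sz\H{o}nyi~\cite{BBBSS}, with the cases $s=2,3$ completed by Ball~\cite{Ball} and linearity for $s=2$ proved by Sziklai~\cite{Sz1}.

We prove all of these statements directly. The key observation (Lemma~\ref{lem:uniform}) is that when $N\le q/2+1$, a degree comparison forces the $x$-derivative of the R\'edei polynomial $R(x,t)$ to be independent of $x$. Geometrically, \emph{parallel lines that meet the set meet it in equally many points}. This is a consequence of linearity, but here it is available from the start. It gives the R\'edei--Megyesi bound at once, and it yields the subfield and the sharp bound $q/s+1$ in a few lines, with no exceptional values of $s$. In the prime case, the same identity gives uniqueness by inspection of one coefficient.

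With little extra work we obtain the other two main results of \cite{GY}. The cases $q=4$ and $q=8$, which were verified separately there, need no special treatment.

\begin{theorem}[{\cite[Theorem 1.4]{GY}}]\label{thm:square}
Let $q=r^2$. Every Peisert-type graph of type $(3,q)$ lies in exactly one extremal graph. There are $r(q+1)$ extremal graphs on $\F_{q^2}$, and each has the following properties.
\begin{itemize}
\item It is isomorphic to the affine polar graph $VO^+(4,r)$.
\item Its maximal cliques are all maximum. Those through $0$ form one orbit under automorphisms; $r+1$ of them are canonical and $r+1$ are not.
\item It attains the weight-distribution bound for both non-principal eigenvalues.
\end{itemize}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.5]{GY}}]\label{thm:cube}
Let $q=r^3$, where $r$ is not a square. The extremal graphs on $\F_{q^2}$ are pairwise isomorphic, and their number is $r(r^5+r^4+r^3+r^2+r+1)$. Each has $r^2+1$ canonical and $r^2+r+1$ non-canonical cliques through $0$.
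\end{theorem}

In both cases the proof lists the maximum cliques explicitly.

Several ingredients come from earlier work. The polynomial $R$ and Lemma~\ref{lem:degree} are R\'edei's. The divisibility in Lemma~\ref{lem:identity} has one-variable forerunners in \cite{R73,BBBSS,Ball,Sz1}. Over prime fields it appears, differently normalized, in Sziklai's paper \cite[Section 2]{Sz2}, which goes on to treat sets of at most $p$ points by means of weights and centroid lines. The handling of the polynomial $P$ in Proposition~\ref{prop:subfield} adapts the lacunary polynomial method of \cite{R73,BBBSS}, and the coefficient comparison in Proposition~\ref{prop:prime} is modeled on R\'edei's argument in one variable. The count of double roots in Proposition~\ref{prop:linear} is the one used in \cite{Sz1} for $s=2$. The examples and eigenfunctions are those of \cite{GY}. Our contribution is Lemma~\ref{lem:uniform}, as a first step valid for all $q$, and the resulting short route to the theorems.

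\medskip
\textbf{Structure of the paper.}
Section~\ref{sec:prelim} translates the problem into the language of directions and sets up the R\'edei polynomial. Section~\ref{sec:type} contains the proof of Theorem~\ref{thm:main}. Section~\ref{sec:cliques}, which is not needed for that proof, establishes linearity and then Theorems~\ref{thm:square} and~\ref{thm:cube}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Cliques and directions}\label{sec:dictionary}
We recall the dictionary of \cite{AY22,Y24}. Regard $\F_{q^2}$ as the plane $\F_q^2$. A \emph{direction} is a one-dimensional subspace, and $D(U)$ denotes the set of directions spanned by differences of distinct points of a set $U$. A Peisert-type graph of type $(m,q)$ is then a graph $\Gamma_D$, where $D$ is a set of $m$ directions and two points are adjacent when their difference spans a member of $D$. Every $g\in\GL(2,q)$ is an isomorphism from $\Gamma_D$ to $\Gamma_{gD}$.

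Since $m\le q$, some direction is missing from $D$, and each of the $q$ lines in that direction contains at most one point of a clique. So the clique number is $q$, and the non-canonical cliques are the non-collinear $q$-sets $U$ with $D(U)\subset D$.

Let $N_q$ be the minimum of $|D(U)|$ over all non-collinear $q$-sets $U$; we shall see that $N_q\le q$. Enlarging $D$ destroys no clique. Hence the extremal graphs are exactly the graphs $\Gamma_{D(U)}$ for which $U$ attains this minimum, and every non-canonical clique $U$ of an extremal graph $\Gamma_D$ satisfies $D(U)=D$.

\subsection{The R\'edei polynomial}\label{sec:redei}
Let $U$ be a non-collinear set of $q$ points, and write $|D(U)|=d+1$, so that $d\ge1$. Identify the plane linearly with the space of polynomials $at+b\in\F_q[t]$, in such a way that the direction of the constants belongs to $D(U)$. The other directions are spanned by the polynomials $t-y$ with $y\in\F_q$. Two points $u,v$ lie on a common line of direction $y$ precisely when $u(y)=v(y)$. Let $Y\subset\F_q$ be the set of the $d$ values of $y$ whose direction belongs to $D(U)$. Define $R$, $F$ and $f_i$ by
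\[
R(x,t)=\prod_{u\in U}(x-u)=x^q-x-F(x,t),\qquad F(x,t)=\sum_{i=0}^{q-1}f_i(t)x^i .
\]
The subscripts $x$ and $t$ denote partial derivatives. Thus $R_x=-1-F_x$ and $R_t=-F_t$.

\begin{lemma}\label{lem:degree}
Each $f_i$ has degree at most $q-i$ and vanishes on $\F_q\setminus Y$. Consequently $\deg_xF\le d$.
\end{lemma}

\begin{proof}
The total degree of $R$ is $q$. For $y\in\F_q\setminus Y$ the $q$ values $u(y)$ are distinct, so $R(x,y)=x^q-x$. If $i>d$, then $f_i$ has $q-d>q-i$ roots and is therefore zero.
\end{proof}

\section{The type of an extremal graph}\label{sec:type}

We keep the notation of Section~\ref{sec:redei}.

\subsection{A differential identity}

\begin{lemma}\label{lem:identity}
We have $F\ne0$, and $R$ divides
\[
W:=FR_x-(t^q-t)F_t
\]
in $\F_q(t)[x]$.
\end{lemma}

\begin{proof}
Let $u=at+b\in U$. The equation $R(at+b,t)=0$ and its derivative in $t$ read
\[
F(u,t)=u^q-u=a(t^q-t),\qquad aR_x(u,t)=F_t(u,t).
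\]
Hence $W(u,t)=0$ at each of the $q$ distinct roots $u$ of $R$. Since $U$ is not a line, some $u\in U$ has $a\ne0$, and so $F\neq0$.
\end{proof}

\begin{lemma}\label{lem:uniform}
Suppose that $\deg_xF\le q/2$. Then $R_x$ is a nonzero polynomial $c(t)$ in $t$ alone, of degree less than $q$, and
\begin{equation}\label{eq:pde}
cF=(t^q-t)F_t .
\end{equation}
For $y\in\F_q$, every line of direction $y$ that meets $U$ does so in exactly $m_y:=1+\ord_yc$ points, where $\ord_yc$ is the multiplicity of $y$ as a root of $c$. In particular, for $y\in Y$ the number $m_y$ divides $q$ and satisfies $1<m_y<q$.
\end{lemma}

\begin{proof}
Here $\deg_xW<q$, so Lemma~\ref{lem:identity} gives $W=0$, that is, $FR_x=(t^q-t)F_t$. As $F\ne0$ and $\deg_xF_t\le\deg_xF$, the factor $R_x$ does not involve $x$. Therefore
\[
c(t)=R_x(u,t)=\prod_{v\in U\setminus\{u\}}(u-v)\qquad\text{for every }u\in U.
\]
Each factor $u-v$ is nonzero of degree at most $1$, and it vanishes at $y$ exactly when $v$ is on the line of direction $y$ through $u$. So this line contains $1+\ord_yc$ points of $U$, whatever $u$ is. These lines partition $U$, whence $m_y\mid q$. Finally, $m_y>1$ for $y\in Y$, and $m_y<q$ because $U$ is not a line.
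\end{proof}

\subsection{The subfield}

If $d\le q/2$, then Lemma~\ref{lem:uniform} applies by Lemma~\ref{lem:degree}, and we put $s=\min_{y\in Y}m_y$. This is a power of $p$ with $1<s<q$.

\begin{proposition}\label{prop:subfield}
Suppose that $d\le q/2$. Then $d\ge q/s$, and $\F_s$ is a proper subfield of $\F_q$. Moreover, if $m_y=s$, then every positive exponent occurring in $R(x,y)$ is a power of $s$.
\end{proposition}

\begin{proof}
Fix $y$ with $m_y=s$. By Lemma~\ref{lem:uniform}, $R(x,y)=P^s$, where $P$ is a monic divisor of $x^q-x$ of degree $q/s$. Hence there is $Q\in\F_q[x]$ with
\begin{equation}\label{eq:PQ}
PQ=x^q-x-P^s=F(x,y).
\end{equation}
Differentiating gives $P'Q+PQ'=-1$. In particular $Q\ne0$, so $0\le\deg Q\le d-q/s$. This is the required bound on $d$.

Next we show that $Q$ is constant. We have $d(s-1)\le\sum_{z\in Y}(m_z-1)\le\deg c<q$, and adding $2d\le q$ yields $d(s+1)<2q$. By \eqref{eq:PQ}, the polynomial $(P-x^{q/s})^s$ has degree at most $d$. Since $p$ divides $q/s$, it follows that $\deg P'<d/s$. Thus
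\[
\deg(P'Q)<\frac ds+d-\frac qs<\frac qs=\deg P .
\]
But $P$ divides $1+P'Q$. So $P'Q=-1$, and $Q$ is a nonzero constant.

Now \eqref{eq:PQ} shows that if $x^i$ occurs in $P$ and $i>1$, then $x^i$ occurs in $P^s$; that is, $s\mid i$ and $x^{i/s}$ occurs in $P$. By induction, all positive exponents in $P$, and hence in $P^s$, are powers of $s$. One of the latter is $q$, so $\F_s\subset\F_q$.
\end{proof}

\subsection{The prime case}

For $q=p$, let $H$ be the group of nonzero squares in $\F_p$.

\begin{proposition}\label{prop:prime}
If $q=p$, then $d\ge\frac{p+1}{2}$. If equality holds, then $U$ is a translate of $\{0\}\cup Hu\cup Hv$ for some linearly independent $u$ and $v$.
\end{proposition}

\begin{proof}
No divisor of $p$ lies strictly between $1$ and $p$, so Lemmas~\ref{lem:degree} and~\ref{lem:uniform} give $d\ge\deg_xF\ge\frac{p+1}{2}$. Assume equality throughout. For $p=3$ the set $U$ is a triangle and we are done, so let $p\ge5$. Then $3\le d<p$.

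By Lemma~\ref{lem:degree}, $f_d$ is a nonzero constant multiple of $\prod_{y\in\F_p\setminus Y}(t-y)$, and $w=-f_{d-1}/(df_d)$ is a polynomial of degree at most $1$, that is, a point of the plane. Passing from $U$ to $U-w$ replaces $R(x,t)$ with $R(x+w,t)$, and $f_{d-1}$ with $f_{d-1}+dwf_d=0$. So we may assume that $f_{d-1}=0$.

Since $\deg_xW\le2d-1=p$, Lemma~\ref{lem:identity} gives $W=\lambda R$ with $\lambda\in\F_p(t)$. Equivalently,
\[
FF_x=-\lambda(x^p-x)+(\lambda-1)F-(t^p-t)F_t .
\]
Hence $FF_x$ has no term $x^j$ with $j=d-1$ or $d<j<p$.

Suppose that $f_e\ne0$ for some $e\notin\{1,d\}$, and take $e$ largest. Then $e=0$ or $2\le e\le d-2$, so $j=d+e-1$ is one of the excluded exponents. On the other hand, the only way to write $d+e\ge3$ as a sum of two exponents occurring in $F$ is with the summands $d$ and $e$: any other two summands would lie strictly between $e$ and $d$, and so both would equal $1$. Thus the coefficient of $x^j$ in $FF_x$ is $(d+e)f_df_e$. This is nonzero because $0<d+e<p$, a contradiction.

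Therefore $R=x^p-f_dx^{(p+1)/2}-(1+f_1)x$. It follows that $0\in U$ and that $R(hx,t)=hR(x,t)$ for $h\in H$. So the $p-1$ nonzero points of $U$ form two orbits $Hu$ and $Hv$, and $u,v$ are independent because $U$ is not a line.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Let $n=1$. For independent $u$ and $v$, the non-collinear $p$-set $\{0\}\cup Hu\cup Hv$ determines the $\frac{p+3}{2}$ directions spanned by $u$, by $v$, and by $u-hv$ with $h\in H$. By Proposition~\ref{prop:prime}, $N_p=\frac{p+3}{2}$, and any two sets attaining $N_p$ are affinely equivalent. By Section~\ref{sec:dictionary}, all extremal graphs have the stated type and are isomorphic.

Let $n>1$ and $r=p^k$, so that $\F_r$ is the largest proper subfield of $\F_q$. Take an $\F_r$-subspace $T$ of codimension one in $\F_q$. The non-collinear $q$-set $T\times\F_r$ determines the $q/r+1$ directions $[1:0]$ and $[\tau:1]$ with $\tau\in T$. Conversely, every non-collinear $q$-set has $d\ge q/r$. Indeed, either $d>q/2\ge q/r$, or Proposition~\ref{prop:subfield} gives $d\ge q/s\ge q/r$. Hence $N_q=q/r+1=p^{n-k}+1$.
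\end{proof}

\section{Non-canonical cliques in extremal graphs}\label{sec:cliques}

\subsection{Linearity}

\begin{proposition}\label{prop:linear}
If $d\le q/2$ and $0\in U$, then $U$ is an $\F_s$-subspace.
\end{proposition}

\begin{proof}
Let $A=\{y\in Y:m_y=s\}$. Each $m_y$ is a power of $p$, so $m_y\ge2s$ on $Y\setminus A$. Using $d\ge q/s$, we get
\[
d(s-1)+s|Y\setminus A|\le\sum_{y\in Y}(m_y-1)<q\le ds .
\]
Hence $|Y\setminus A|<d/s\le d/2$, and $|A|>d/2$.

Suppose that $1<i<q$ and that $i$ is not a power of $s$. By \eqref{eq:pde}, $cf_i=(t^q-t)f_i'$. At each $y\in A$ both $c$ and $f_i$ vanish, the latter by Proposition~\ref{prop:subfield}, while $t^q-t$ has only a simple root. So $f_i'(y)=0$ as well. Counted with multiplicity, $f_i$ now has at least $(q-d)+2|A|>q$ roots, and thus $f_i=0$. Also $f_0=0$, since $0\in U$. So $u\mapsto R(u,t)$ is an $\F_s$-linear map on $\F_q[t]$, and $U$ is its kernel.
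\end{proof}

\begin{corollary}\label{cor:linear}
Let $n>1$ and $r=p^k$. In an extremal graph, each non-canonical clique through $0$ is an $\F_r$-subspace. Any two of them meet each line through $0$ in the same number of points.
\end{corollary}

\begin{proof}
Such a clique has $d=q/r\le q/2$. From $d\ge q/s$ and $s\le r$ we get $s=r$, and Proposition~\ref{prop:linear} applies. The polynomial $c$ has degree less than $q$, vanishes on $Y$, and equals $-1$ on $\F_q\setminus Y$, where $R(x,y)=x^q-x$. Hence $Y$ determines $c$, and with it every $m_y$. Since $D(U)$ has at least two elements, the identification in Section~\ref{sec:redei} can be chosen so that any prescribed direction is among the $y\in\F_q$.
\end{proof}

For more on subspaces that determine the same directions, see \cite{Pepe}.

\subsection{Square order}
The graph $VO^+(4,r)$ has vertex set $\F_r^4$, two vectors being adjacent when their difference is a zero of $x_1x_2+x_3x_4$. For a primitive strongly regular graph with non-principal eigenvalues $\theta_2<0<\theta_1$, the weight-distribution bound \cite{KMP} says that the corresponding eigenfunctions have supports of size at least $-2\theta_2$ and $2(\theta_1+1)$, respectively. In type $(r+1,r^2)$ the eigenvalues are $\theta_2=-r-1$ and $\theta_1=q-r-1$ (see \cite[Corollary 5]{AGLY22}), so the sizes to be attained are $2(r+1)$ and $2(q-r)$.

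\begin{proof}[Proof of Theorem~\ref{thm:square}]
By Corollary~\ref{cor:linear}, the non-canonical cliques through $0$ in extremal graphs are the images of $\F_r^2$ under $\GL(2,q)$. So the direction sets of extremal graphs are the images of $\PG(1,r)$ under $\PGL(2,q)$. Both $\PGL(2,q)$ and $\PGL(2,r)$ are sharply $3$-transitive on their projective lines, so any three directions lie in exactly one image. The number of images is therefore $\binom{q+1}{3}/\binom{r+1}{3}=r(q+1)$.

It suffices now to consider $D=\PG(1,r)$. Fix a basis of $\F_q$ over $\F_r$, and write $(\alpha,\beta)\in\F_q^2$ as the $2\times2$ matrix whose rows are the coordinates of $\alpha$ and $\beta$. A nonzero point spans a direction in $D$ exactly when its matrix is singular. The determinant is equivalent to $x_1x_2+x_3x_4$, so $\Gamma_D\cong VO^+(4,r)$.

The neighbors of $0$ are the matrices $ab^{\top}$ with nonzero columns $a,b\in\F_r^2$, and
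\[
\det(a_1b_1^{\top}-a_2b_2^{\top})=-\det(a_1,a_2)\det(b_1,b_2).
\]
So two distinct neighbors are adjacent exactly when their labels $([a],[b])\in\PG(1,r)^2$ agree in some coordinate. Labels that pairwise agree in some coordinate all agree in the same one. Hence the maximal cliques through $0$ are the $r+1$ sets $\{ab^{\top}:b\in\F_r^2\}$, which are lines, and the $r+1$ sets $\{ab^{\top}:a\in\F_r^2\}$, which are the sets $\gamma\F_r^2$ with $\gamma\in\F_q^*$. All have size $q$. They are permuted transitively by transposition and the maps $M\mapsto gM$ with $g\in\GL(2,r)$.

For the eigenfunctions, let $\mathcal A$ be the adjacency operator. A point off a canonical clique $C$ has $r$ neighbors in $C$, so $\mathcal A1_C=(q-r-1)1_C+r$. By transitivity, the same holds for a non-canonical clique $C'$ through $0$. If $0\in C$, then $|C\cap C'|=r$, so $1_C-1_{C'}$ is a $(q-r-1)$-eigenfunction with support of size $2(q-r)$.

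Finally, pass to the extremal graph defined by the subspace $\{(z,z^r):z\in\F_q\}$. Its directions are $[1:\omega]$ with $\omega\in\Omega=\{\omega\in\F_q:\omega^{r+1}=1\}$. As $-1\in\Omega$, a line $\{(z,\omega z+\gamma):z\in\F_q\}$ with $\omega\in\Omega$ meets each of $\Omega\times\{0\}$ and $\{0\}\times\Omega$ once if $\gamma\in\Omega$, and misses both otherwise. So $\varphi=1_{\Omega\times\{0\}}-1_{\{0\}\times\Omega}$ sums to zero on every canonical clique. Adding over the $r+1$ canonical cliques through a point gives $\mathcal A\varphi+(r+1)\varphi=0$, and the support of $\varphi$ has size $2(r+1)$.
\end{proof}

\subsection{Cubic order}

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
Here $\F_r$ is the largest proper subfield of $\F_q$, so the type is $(r^2+1,q)$, and there are $r^2+1$ canonical cliques through $0$. Let $T$ be the kernel of the trace $\Tr\colon\F_q\to\F_r$, and put $U_0=T\times\F_r$.

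Let $U\ni0$ be a non-canonical clique of an extremal graph. By Corollary~\ref{cor:linear}, it has dimension $3$ over $\F_r$. Its $r^2+r+1$ one-dimensional subspaces span only $r^2+1$ directions, so some line through $0$ meets $U$ in an $\F_r$-plane. Every $\F_r$-plane in $\F_q$ is the kernel of a map $z\mapsto\Tr(\mu z)$, hence a scalar multiple of $T$. So $U$ is an image of $U_0$ under $\GL(2,q)$, and all extremal graphs are isomorphic.

Suppose now that $D(U)=D(U_0)$. By Corollary~\ref{cor:linear}, $U$ meets $\F_q\times\{0\}$ in $r^2$ points. So there is $\gamma\in\F_q^*$ with $\gamma^{-1}U=(T'\times\{0\})+\F_r(\alpha,1)$, for an $\F_r$-plane $T'$ and some $\alpha\in\F_q$. Comparing the directions $[\tau:1]$ gives $\alpha+T'=T$, whence $\gamma^{-1}U=U_0$. The non-canonical cliques through $0$ are therefore the sets $\gamma U_0$. They are indexed by $\F_q^*/\F_r^*$, so there are $r^2+r+1$ of them.

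An image of $U_0$ is specified by a line through $0$, an $\F_r$-plane in that line, and a vector off the line. The image determines the line and the plane, since two planes of a $3$-space meet nontrivially, and it leaves $r^3-r^2$ choices for the vector. So there are
\[
(q+1)(r^2+r+1)\,\frac{q^2-q}{r^3-r^2}=r(r^3+1)(r^2+r+1)^2
\]
images. Each is a clique of exactly one extremal graph, and dividing by $r^2+r+1$ gives the stated number of graphs.
\end{proof}

\end{document}
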